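# Gravity water waves with non-decaying data: the sharp loss in Hölder spaces and well-posedness below the Lipschitz threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alazard, Burq and Zuily solved the gravity water wave system for velocities in $H^s_{ul}(\mathbb R^d)$, $s>1+\frac d2$. They deduced a Hölder theory with a loss of $\frac d2$ derivatives. We prove well-posedness without loss in a larger space, which contains both $H^s_{ul}$ and $C_*^{s-d/4}$. Hölder data of regularity $\sigma>1+\frac d4$ are therefore admissible and lose only $\frac d4$ derivatives. We show that this loss is optimal for the nonlinear system. We also lower the threshold in $H^s_{ul}$ itself, by $\frac1{16}$ for $d=1$ and by $\frac18$ for $d\ge2$. The data may be large, and the bottom is any bounded continuous graph.

## 1. Introduction

### 1.1 The equations

Fix $d\ge1$, $g>0$ and a bounded continuous function $\eta_*$ on $\mathbb R^d$. The fluid occupies $\Omega=\{\eta_*(x)<y<\eta(x)\}$, with free surface $\Sigma=\{y=\eta\}$. Let $\mathcal Hf\in H^1_{ul}(\Omega)$ be the harmonic function that equals $f$ on $\Sigma$ and satisfies the weak Neumann condition on the bottom. Given $(\eta,\psi)$, put
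$$\phi=\mathcal H\psi,\qquad v=\nabla_{x,y}\phi,\qquad (V,B)=v|_\Sigma,\qquad \zeta=\nabla\eta,$$
$$Q=\mathcal H\big(\tfrac12|V|^2+\tfrac12B^2+g\eta\big),\qquad P=Q-\tfrac12|v|^2-gy,\qquad a=-\partial_yP|_\Sigma .$$
Then $\nabla\psi=V+B\zeta$, and the Zakharov–Craig–Sulem system reads
$$L\eta=B,\qquad L\psi=\tfrac12(|V|^2+B^2)-g\eta,\qquad L=\partial_t+V\cdot\nabla. \tag{1.1}$$
Write $\mathbf u=(\eta,\psi,V,B)$. For a scale of spaces $E^s$, put $\mathbf E^s=E^{s+1/2}\times E^{s+1/2}\times E^s\times E^s$. The Zygmund spaces are denoted by $C^\sigma_*$.

### 1.2 Previous results

**Theorem 0** (Alazard–Burq–Zuily [1, Theorem 2.3]). *Let $s>1+\frac d2$, $\mathbf u_0\in\mathbf H^s_{ul}$, $\eta_0-\eta_*\ge2h>0$ and $a_0\ge2c>0$. For some $T>0$, (1.1) has a unique solution with $\mathbf u\in L^\infty(0,T;\mathbf H^s_{ul})$, $\eta-\eta_*\ge h$ and $a\ge c$. It is continuous in time with values in $\mathbf H^{s'}_{ul}$ for $s'<s$.*

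By embedding, [1] treats data in $\mathbf C_*^\sigma$ for $\sigma>1+\frac d2$, with a loss of $\frac d2+\varepsilon$ derivatives. It also shows that the linearized equation loses at least $\frac d4$.

To my knowledge, neither this threshold nor this loss has been improved for general non-decaying data. Nguyen [8] proved weighted contraction estimates in uniformly local Sobolev spaces. Ifrim, Wilkening and Zhao [9] treated quasiperiodic data for $d=1$, again half a derivative above scaling.

For data in $H^s(\mathbb R^d)$, the threshold $1+\frac d2$ of [2] has been lowered several times:

- by $\frac1{24}$ for $d=1$ and $\frac1{12}$ for $d\ge2$, by Alazard, Burq and Zuily [3];
- by $\frac18$ and $\frac15$ respectively, by Ai [4];
- by $\frac14$ for $d=1$ in infinite depth, by Ai, Ifrim and Tataru [5];
- for small data in infinite depth, to $s\ge\frac{19}{12}$ for $d=2$, to $s>2$ for $d=3$, and to the critical Besov space with $s=\frac{d+1}2$ for $d\ge4$, by Ifrim, Pineau and Tataru [6].

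In [6], "nonlocalized" means unweighted; the data are still square integrable.

### 1.3 New results

Let $\Delta_j$, $j\ge0$, be the Littlewood–Paley blocks, and let $\mathbb B(x,r)$ denote a ball. Define
$$\|u\|_{X^s}=\sup_{j\ge0}\ \sup_{x\in\mathbb R^d}\ 2^{js}\|\Delta_ju\|_{L^2(\mathbb B(x,2^{-j/2}))}.$$
The radius $2^{-j/2}$ is the distance that a wave of frequency $2^j$ travels in unit time relative to the fluid. We have (see §2)
$$H^s_{ul}+C_*^{s-d/4}\subset X^s\subset C_*^{s-d/2}. \tag{1.2}$$
For $0<\varepsilon\le\frac14$ and $k\in\mathbb Z^d$, put
$$b_k=\|\eta\|_{C^{3/2}(k+[-2,2]^d)}+\|(V,B)\|_{C^{1+\varepsilon}(k+[-2,2]^d)}.$$

**Theorem 1.** *Let $\mu_1=\frac1{16}$ and $\mu_d=\frac18$ for $d\ge2$. Assume one of the following:*

- **(A)** *$E^s=X^s$ and $s>1+\frac d2$;*
- **(B)** *$E^s=H^s_{ul}$ and $s>1+\frac d2-\mu_d$.*

*Let $\|\mathbf u_0\|_{\mathbf E^s}\le M_0$, $\eta_0-\eta_*\ge2h>0$ and $a_0\ge2c>0$. There are $T,C>0$, depending only on $M_0,h,c,s,d,g,\|\eta_*\|_\infty$, and a unique solution of (1.1) on $[0,T]$ such that*
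$$\|\mathbf u(t)\|_{\mathbf E^s}\le C,\qquad \eta-\eta_*\ge h,\qquad a\ge c,$$
$$\sup_k\int_0^Tb_k(t)^2\,dt<\infty\quad\text{for some }\varepsilon>0. \tag{1.3}$$
*Condition (1.3) is automatic when $s>1+\frac d2$. For $s'<s$, the solution map is continuous from this set of data, with the $\mathbf E^{s'}$ topology, to $C([0,T];\mathbf E^{s'})$.*

Each case strictly extends Theorem 0. Case (A), (1.2) and the uniqueness result of §7 give the following.

**Corollary 2.** *Let $\sigma>1+\frac d4$, and let $\mathbf u_0\in\mathbf C_*^\sigma$ satisfy the depth and Taylor conditions above. For some $T>0$ there is a unique solution with $\mathbf u\in L^\infty(0,T;\mathbf C_*^{\sigma-d/4})$, $\eta-\eta_*\ge h$ and $a\ge c$.*

**Theorem 3** (the loss is exactly $d/4$). *Let $\eta_*=-1$ and $\sigma>1+\frac d4$. There are $T>0$ and data with $\psi_0=0$ and $\eta_0$ arbitrarily small in $C_*^{\sigma+1/2}$ whose solution satisfies*
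$$\eta(t)\notin C_*^{r+1/2}\qquad\text{for every }t\in(0,T]\text{ and every }r>\sigma-\tfrac d4 .$$

For $d\ge2$, Corollary 2 allows local regularity below all the Sobolev results listed above, since $\frac32<\frac{19}{12}$ and $1+\frac d4<\frac{d+1}2$ for $d\ge3$. The gain $\mu_d$ in (B) is smaller than the best gains known for decaying data, and I do not claim that it is optimal. Nor do I claim that $\sigma>1+\frac d4$ is necessary.

**Credit.** The good unknown, the parabolic factorization and the symmetrization come from Alinhac's work as developed in [10, 2]. Summing Strichartz estimates over short intervals goes back to [14]. Section 7 adapts the distance functional of [7] to unbounded domains. The harmonic test functions of §9 are those of [15]. The space $X^s$ is similar in spirit to Smith's Hardy space for the wave equation [13].

## 2. Dyadic calculus

Let $\varphi_0$ be smooth and radial, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Put $S_j=\varphi_0(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}=\varphi_j(D)$. Write $\kappa_j(x)=2^{jd}\langle2^jx\rangle^{-n}$, where $n$ is as large as needed and may change from line to line.

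Let $(\theta,q)=(\frac12,\infty)$ in case (A) and $(\theta,q)=(0,2)$ in case (B). Put $\sigma_*=\theta d/2$, so that $s-1>\sigma_*$. For a sequence of functions $(f_j)$, and for a function $u$, define
$$\mathcal N_\sigma(f_j)=\sup_x\Big\|2^{j\sigma}\|f_j\|_{L^2(\mathbb B(x,2^{-\theta j}))}\Big\|_{\ell^q_j},\qquad \|u\|_\sigma=\mathcal N_\sigma(\Delta_ju).$$
Then $\|\cdot\|_\sigma$ is the norm of $X^\sigma$ in case (A), and the standard Littlewood–Paley norm of $H^\sigma_{ul}$ in case (B). If the functions depend on a parameter $z$, we put $\sup_z$ directly outside the $L^2$ norm. Everything in this section remains valid with that convention.

Covering balls by balls and using the Minkowski and Cauchy–Schwarz inequalities gives, for $l\ge0$,
$$\mathcal N_\sigma(\kappa_j*|f_j|)\lesssim\mathcal N_\sigma(f_j),\quad \mathcal N_\sigma(f_{j-l})\le2^{l\sigma}\mathcal N_\sigma(f_j),\quad \mathcal N_\sigma(f_{j+l})\lesssim2^{-l(\sigma-\sigma_*)}\mathcal N_\sigma(f_j), \tag{2.1}$$
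$$\sup_{x_0}\Big\|2^{2j\sigma}\!\int\langle2^{\theta j}(x-x_0)\rangle^{-d-1}|f_j|^2dx\Big\|_{\ell^{q/2}}\lesssim\mathcal N_\sigma(f_j)^2, \tag{2.2}$$
$$\sup_j2^{j(\sigma-d/2)}\|\kappa_j*|f_j|\|_\infty\lesssim\mathcal N_\sigma(f_j)\lesssim\big\|2^{j(\sigma-\sigma_*)}\|f_j\|_\infty\big\|_{\ell^q}. \tag{2.3}$$
These imply (1.2). For $\sigma'<\sigma$ and any $J$ we also have
$$\mathcal N_{\sigma'}(f_j)\le2^{-J(\sigma-\sigma')}\mathcal N_\sigma(f_j)+C_J\max_{j\le J}\|f_j\|_\infty. \tag{2.4}$$

A *weight* is a function $b\ge1$ with $b(x)\lesssim\langle x-x'\rangle^{d+1}b(x')$. For $0\le\alpha\le1$, let $|f|_{\alpha,b}$ be the least $C$ such that $|f(x)|\le Cb(x)$ and $|f(x)-f(x')|\le Cb(x)|x-x'|^\alpha$ whenever $|x-x'|\le1$. For all $x,x'$ we then have
$$|f(x)-f(x')|\lesssim|f|_{\alpha,b}\,b(x)\,|x-x'|^\alpha\langle x-x'\rangle^{d+1}. \tag{2.5}$$

A family $\mathsf P_j=\operatorname{Op}(p_j)=p_j(x,D)$, $j\ge1$, has *order $m$* if $p_j$ is supported in $2^{j-2}\le|\xi|\le2^{j+2}$ and $|\partial_\xi^\gamma p_j|\lesssim2^{j(m-|\gamma|)}$. No regularity in $x$ is required. Its kernel $K_j(x,x-x')$ satisfies $|K_j(x,\cdot)|\lesssim2^{jm}\kappa_j$. Moreover $\mathsf P_ju=\mathsf P_ju_{(j)}$, where $u_{(j)}=\sum_{|k-j|\le4}\Delta_ku$.

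**Lemma 2.1.** *Let $\sigma>\sigma_*$ and let $b$ be a weight.*

*(a) Put $\mathcal M_j^\alpha u=\kappa_j*\sum_{l\ge j-4}2^{-l\alpha}|\Delta_lu|$. Then $\mathcal N_\sigma(\mathcal M^\alpha_ju)\lesssim\|u\|_{\sigma-\alpha}$. If $\mathsf P_j$ has order $0$, then*
$$|\mathsf P_j(fu)-f\,\mathsf P_ju-u\,\mathsf P_jf|\lesssim b\,\big(|f|_{\alpha,b}\,\mathcal M_j^\alpha u+|u|_{\beta,b}\,\mathcal M_j^\beta f\big).$$
*When $\beta=0$, the same bound holds for $[\mathsf P_j,f]u$.*

*(b) If $p_j,p_j'$ have orders $m,m'$ and $|\partial_\xi^\gamma p'_j(\cdot,\xi)|_{\alpha,b}\lesssim2^{j(m'-|\gamma|)}$, then*
$$|\operatorname{Op}(p_j)\operatorname{Op}(p_j')u-\operatorname{Op}(p_jp_j')u|\lesssim b\,2^{j(m+m'-\alpha)}\,\kappa_j*|u_{(j)}|.$$

*(c) If $F$ has bounded derivatives of all orders and $f$ is bounded, then $\|F(x,f(x))\|_\sigma\le C(F,\|f\|_\infty)(1+\|f\|_\sigma)$.*

*Proof.* (a) The first claim follows from (2.1). Write $f=f^\flat+f^\sharp$ with $f^\flat=S_{j-5}f$, and likewise for $u$. Then $\mathsf P_j(f^\flat u^\flat)=0$, and
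$$\mathsf P_j(f^\flat u^\sharp)-f\,\mathsf P_ju=\int K_j(x,x-x')\big(f^\flat(x')-f(x)\big)u_{(j)}(x')\,dx'.$$
By (2.5), the difference in the integrand is $O\big(|f|_{\alpha,b}\,b(x)\,2^{-j\alpha}\langle2^j(x-x')\rangle^{d+2}\big)$. The term $\mathsf P_j(f^\sharp u^\flat)-u\,\mathsf P_jf$ is symmetric. In $\mathsf P_j(f^\sharp u^\sharp)$, only products $\Delta_kf\,\Delta_lu$ with $l\ge j-4$ and $|k-l|\le10$ contribute, and $|\Delta_kf|\lesssim2^{-k\alpha}|f|_{\alpha,b}\,b$. Finally $|u\,\mathsf P_jf|\lesssim b\,|u|_{0,b}\,\mathcal M_j^0f$.

(b) The kernel of the difference is $\int K_j(x,x-x'')\big[K'_j(x'',x''-x')-K_j'(x,x''-x')\big]dx''$. Apply (2.5).

(c) Write $F(x,f)=F(x,S_0f)+\sum_{k\ge1}F_k$, with $F_k=F(x,S_kf)-F(x,S_{k-1}f)$. The first term is bounded in $C_b^\infty$. The mean value theorem gives $|\nabla^nF_k|\lesssim2^{kn}\kappa_k*|\Delta_kf|$. Hence $|\Delta_jF_k|\lesssim2^{-n(j-k)_+}\kappa_j*\kappa_k*|\Delta_kf|$. Take $n>\sigma$ and sum using (2.1). ∎

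## 3. Pointwise estimates

We use four standard elliptic facts. Assume that $\eta$ is bounded and Lipschitz and that $\eta-\eta_*\ge h$, where we may take $h\le1$. A *weak solution* of $\Delta u=\operatorname{div}G+G_0$ is a function $u\in H^1_{ul}(\Omega)$ such that $\int\nabla u\cdot\nabla\vartheta=\int(G\cdot\nabla\vartheta-G_0\vartheta)$ for all $\vartheta\in H^1(\Omega)$ with bounded support and zero trace on $\Sigma$. It remains a weak solution when the top of the domain is lowered.

- **(E1)** For $G,G_0\in L^2_{ul}$ and boundary data in $H^{1/2}_{ul}$, there is a unique weak solution, with the corresponding $H^1_{ul}$ bound. For $G=G_0=0$ this is [1, Proposition 3.3]. That proof (localize the data, apply Lax–Milgram, sum with exponential weights) covers the general case.
- **(E2)** $\|\mathcal Hf\|_\infty\le\|f\|_\infty$. To see this, test with $e^{-\epsilon\langle x\rangle}(\pm\mathcal Hf-\|f\|_\infty)_+$ for small $\epsilon$, and use the vertical Poincaré inequality.
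- **(E3)** Let $\Sigma\in C^{1+\gamma}$, $0<\gamma<1$. The $C^{1+\gamma}$ norm of $u$ on a ball, up to $\Sigma$, is bounded by $\|u\|_{L^2}+\|u|_\Sigma\|_{C^{1+\gamma}}+\|G\|_{C^\gamma}+\|G_0\|_\infty$ on the doubled ball [11, Chapter 8].
- **(E4)** Let $\Sigma\in C^{5/4}$, and let $u$ be harmonic and continuous up to $\Sigma$. For $0<r\le\frac54$, $r\ne1$, the $C^r$ norm of $u$ on a ball is bounded by $\|u\|_\infty+\|u|_\Sigma\|_{C^r}$ on the doubled ball [12].

In (E3) and (E4) the balls stay away from the bottom.

A *state* is a pair $(\eta,\psi)$ with $\eta-\eta_*\ge h$ and
$$A:=\|(\eta,\psi)\|_{C^{5/4}}+\|(V,B)\|_{C^{3/4}}<\infty .$$
We associate with it
$$M=1+\|\eta\|_{s+1/2}+\|(V,B)\|_s,\qquad b(x)=1+\sum_k\langle x-k\rangle^{-d-1}b_k .$$
When finite, $b$ is a weight. **From now on, implicit constants may depend on $A,h,c$ and the fixed parameters, but not on $M$, $b$ or $j$.**

Put $\delta=\eta(x)-y$, and call $\{0<\delta\le\frac34h\}$ the *layer*. Using a mollification of $\eta$, choose $\chi\in C_b^\infty(\mathbb R^{d+1})$ equal to $1$ for $\delta\le\frac h4$ and to $0$ for $\delta\ge\frac h2$. Set $\mathbf v=\chi v$ and $\mathbf p=\chi P$. By (E2), $\phi$ and $Q$ are bounded. Interior estimates therefore give
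$$\Delta\mathbf v=G_1,\qquad \Delta\mathbf p=-|\nabla\mathbf v|^2+G_2, \tag{3.1}$$
with $G_1,G_2$ bounded in $C_b^\infty(\mathbb R^{d+1})$.

**Lemma 3.1.**

*(i) In the layer, $\|v\|_{C^{3/4}}+\|P\|_{C^{5/4}}\lesssim1$, and $|\nabla^kv|\lesssim\delta^{3/4-k}$ for $k\ge1$.*

*(ii) The $C^{1+\varepsilon}$ norm of $v$ on the part of the layer over $\mathbb B(x,1)$ is $O(b(x))$. Also $|a|_{1/2,b}\lesssim1$.*

*(iii) For two states with $\varrho=\|(\eta_1-\eta_2,\psi_1-\psi_2)\|_\infty$,*
$$\|(V_1-V_2,B_1-B_2)\|_\infty+\|v_1-v_2\|_{L^2_{ul}(\Omega_1\cap\Omega_2)}\lesssim\varrho^{1/5},\qquad\|a_1-a_2\|_\infty\lesssim\varrho^{1/25}.$$
*The first bound uses only the $C^{5/4}$ norms of $(\eta_i,\psi_i)$.*

*Proof.* (i) By (E3), $\phi\in C^{5/4}$ in the layer. Then (E4) and interior estimates give the bounds on $v$. The function $G=-\int_{-\infty}^y|\nabla\mathbf v|^2dy'$ satisfies $|\nabla G|\lesssim\delta^{-1/2}$, so it is bounded in $C^{1/2}$. Since $\Delta\mathbf p=\partial_yG+G_2$ and $P|_\Sigma=0$, (E3) gives the bound on $P$.

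(ii) The first claim is (E4). For the second, let $\mathbf x_0=(x_0,\eta(x_0))$ and $r=c_0b(x_0)^{-2}$ with $c_0$ small. Apply (E3) with $\gamma=\frac12$ to $r^{-1}P(\mathbf x_0+r\,\cdot)$. This function is bounded on the unit ball, the rescaled surface is bounded in $C^{3/2}$, and the source is $\partial_y[G(\mathbf x_0+r\,\cdot)]$. Hence $|a(x)-a(x_0)|\lesssim r^{-1/2}|x-x_0|^{1/2}$ for $|x-x_0|\ll r$. For larger distances this holds because $a$ is bounded.

(iii) We may assume that $\varrho$ is small. Work in $\Omega'=\{\eta_*<y<\eta_1-\varrho\}$. We have $|\phi_1-\phi_2|\lesssim\varrho$ on its top, hence everywhere by (E2). Interpolation with $C^{5/4}$ gives $|v_1-v_2|\lesssim\varrho^{1/5}$ near the top. With (E1), this proves the first bound.

On the top we have $|P_i|\lesssim\varrho$, so (E2) gives $|Q_1-Q_2|\lesssim\varrho^{1/5}$ in $\Omega'$. Thus $|P_1-P_2|\lesssim\varrho^{1/5}$ near the top. Interpolate once more with $C^{5/4}$. ∎

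A *controlled solution* on $[0,T]$ is a Lipschitz solution of (1.1) whose time slices are states with uniform $A$ and $h$, and which satisfies $a\ge c$ and
$$\mathcal B:=\sup_x\|b(\cdot,x)\|_{L^2(0,T)}<\infty .$$
The last condition is equivalent to (1.3). Since $s-\frac d2>\frac78$, every solution as in Theorem 1 is controlled. By Lemma 3.1(iii), $V$, $B$ and $a$ are $\frac1{25}$-Hölder in time, uniformly in $x$.

**Lemma 3.2.** *A controlled solution satisfies $\partial_t\phi=-Q$, and hence $\partial_tv+v\cdot\nabla v=-\nabla P-ge_y$. Moreover*
$$\big|L\big[P(t,x,\eta(t,x)-r)\big]\big|\lesssim r\,b(t,x),\qquad 0<r<\tfrac h4. \tag{3.2}$$

*Proof.* For $I=[t_1,t_2]$ of small length $\tau$, let $\Omega_I=\{\eta_*<y<\eta(t_1)-C\tau\}$. Choose $C$ so that $\delta\approx\tau$ on the top of $\Omega_I$ for all $t\in I$.

We use the following principle twice. Suppose that $f(t)$ and $R(t)$ are weak solutions of $\Delta u=0$ in each $\Omega_I$, and that $[f]_{t_1}^{t_2}-\int_IR\,dt=O(\tau^{26/25})$ on the top. By (E2) the same bound holds throughout $\Omega_I$. Subdividing $I$ then gives $\partial_tf=R$.

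On the top, $\phi=\psi-B\delta+O(\tau^{7/4})$ and $Q=Q|_\Sigma+O(\tau^{3/4})$. System (1.1) gives $\psi_t-B\eta_t=-Q|_\Sigma$. The principle yields $\partial_t\phi=-Q$.

Next put $J=v\cdot\nabla(Q+P)$, so that $\partial_tP+v\cdot\nabla P=\partial_tQ+J$. Since $v$ and $Q$ are harmonic and $\nabla v$ is symmetric and trace free,
$$\Delta J=4\operatorname{div}\big((\nabla v)\nabla P\big)+2\operatorname{tr}(\nabla v)^3 .$$
Thus $\Delta(\chi J)=\operatorname{div}G+G_0$, where $G_0$ is bounded and
$$G=4(\nabla\mathbf v)\nabla\mathbf p+2e_y\int_{-\infty}^y\operatorname{tr}(\nabla\mathbf v)^3\,dy'.$$
The integral has gradient $O(\delta^{-3/4})$, so it is bounded in $C^{1/4}$. By Lemma 3.1, $\|G\|_{L^2_{ul}}\lesssim1$, and the local $C^\varepsilon$ norms of $G$ are $O(b)$.

Let $\Pi$ be the weak solution of $\Delta\Pi=\operatorname{div}G+G_0$ with $\Pi|_\Sigma=0$. By (E1) and (E3), $|\Pi|\lesssim b\delta$ in the layer. The function $R=\Pi-\chi J$ is a weak solution of $\Delta R=0$ in $\Omega_I$. On the top of $\Omega_I$,
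$$[Q]_{t_1}^{t_2}-\int_IR\,dt=[P]_{t_1}^{t_2}+\int_I(v\cdot\nabla P-\Pi)\,dt=O(\tau^{26/25}).$$
Here we used $P=a\delta+O(\tau^{5/4})$, $v\cdot\nabla P=-a\eta_t+O(\tau^{1/4})$ and $\int_I|\Pi|\,dt\lesssim\tau^{3/2}\mathcal B$.

Hence $\partial_tQ=R$, that is, $\partial_tP+v\cdot\nabla P=\Pi$ for $\delta<\frac h4$. The left side of (3.2) equals $|\Pi+((V,B)-v)\cdot\nabla P|$ at depth $r$, which is $O(rb)$. ∎

Call a state, or a solution, *regular* if $\mathbf u$ is bounded in $\mathbf H^{s_1}_{ul}$ for some $s_1\ge\max(s,d+10)$. Then $M$ and $\sup b$ are finite.

Write $N[u]=(\partial_yu-\zeta\cdot\nabla_xu)|_\Sigma$ and $v=(v_x,v_y)$. Let $r\to0$ in Lemma 3.2, differentiate $L\eta=B$, and use $\Delta\phi=0$. For regular solutions this gives
$$LV=-a\zeta,\qquad LB=a-g,\qquad |La|+|L\zeta|\lesssim b, \tag{3.3}$$
$$\partial_t\zeta+\partial_i(V_i\zeta)=N[v_x],\qquad \operatorname{div}V=-N[v_y]. \tag{3.4}$$

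## 4. Elliptic estimates in $E^s$

Put
$$\ell(x,\xi)=\sqrt{(1+|\zeta|^2)|\xi|^2-(\zeta\cdot\xi)^2},\qquad \Lambda_j^m=\operatorname{Op}(\ell^m\varphi_j),\qquad \mathcal R_j[u]=\Delta_jN[u]-\Lambda_j^1(u|_\Sigma).$$

**Proposition 4.1.** *For a regular state and every component $u$ of $v$,*
$$\|a\|_{s-1/2}+\mathcal N_{s-3/4}(\mathcal R_j[u])+\mathcal N_{s-1/2}(b^{-1}\mathcal R_j[u])\lesssim M .$$

*Proof.* Let $u$ be either a component of $\mathbf v$, with $\nu=\frac14$, or $u=\mathbf p$, with $\nu=0$. Let $F=\Delta u$, and write $\tilde u(x,z)=u(x,\eta(x)+z)$ for $-h\le z\le0$. Put
$$\tilde N=(1+|\zeta|^2)\partial_z\tilde u-\zeta\cdot\nabla\tilde u,\qquad W=(\nabla\tilde u,\tilde N).$$
Then $\tilde N|_{z=0}=N[u]$, $|W|\lesssim|z|^{-\nu}$ and $|\tilde F|\lesssim|z|^{-1/2}$. The equation $\Delta u=F$ becomes
$$\partial_z\tilde u=\mathsf c_1W:=\frac{\tilde N+\zeta\cdot\nabla\tilde u}{1+|\zeta|^2},\qquad \partial_z\tilde N=\operatorname{div}(\mathsf c_2W)+\tilde F,\qquad \mathsf c_2W:=\zeta\,\mathsf c_1W-\nabla\tilde u .$$
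The coefficients $\mathsf c=(\mathsf c_1,\mathsf c_2)$ are smooth functions of $\zeta$. Since $\tilde u$ is bounded, integrating the second equation from $z=-h$ gives the crude bound $\|\Delta_jW\|_\infty\lesssim2^j$.

*Freezing the coefficients.* Fix $x_0$ and $j\ge1$. Put $\ell_0=\ell(x_0,D)$ and
$$W^\pm=\Delta_j(\tilde N\pm\ell_0\tilde u),\qquad \mu^\pm=\frac{i\zeta(x_0)\cdot\xi\pm\ell(x_0,\xi)}{1+|\zeta(x_0)|^2}.$$
A direct computation gives
$$(\partial_z-\mu^\pm(D))W^\pm=\Delta_j\Big[\operatorname{div}\big((\mathsf c_2-\mathsf c_2(x_0))W\big)\pm\ell_0\big((\mathsf c_1-\mathsf c_1(x_0))W\big)+\tilde F\Big].$$
Solve for $W^-$ upward from $W^-(-h)=0$. Then solve for $W^+$ downward from $W^+(0)=W^-(0)+2\ell_0\Delta_j(u|_\Sigma)$.

On the support of $\varphi_j$, each propagator is $e^{-c_02^j|z-z'|}$ times a symbol of order $0$, uniformly in $z,z',x_0$. Also $\Delta_jW$ is obtained from $W^\pm$ by multipliers of order $0$. Now evaluate Duhamel's formula at $x=x_0$. The terms containing $\mathsf c-\mathsf c(x_0)$ become commutators, and we get
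$$|\mathcal R_j[u]|\lesssim I_j(0),\qquad|\Delta_jW(z)|\lesssim2^j\kappa_j*|\Delta_j(u|_\Sigma)|+I_j(z)+I_j(0), \tag{4.1}$$
where
$$I_j(z)=\int_{-h}^02^je^{-c_02^j|z-z'|}\sup_{\mathsf P_j}\Big(|[\mathsf P_j,\mathsf c]W(z')|+2^{-j}|\mathsf P_j\tilde F(z')|\Big)dz'.$$
The supremum is over a bounded set of operators of order $0$.

*Estimating $I_j$.* Apply Lemma 2.1(a) with weight $1$ and $(\alpha,\beta)=(\frac14,0)$. Use Lemma 2.1(c) for $\mathsf c$, together with
$$\int2^je^{-c_02^j|z-z'|}|z'|^{-\nu'}dz'\lesssim2^{j\nu'}\qquad(0\le\nu'<1).$$
For $\sigma>\sigma_*$ this gives
$$\mathcal N_\sigma(I_j)\lesssim\|W\|_{\sigma-1/4}+1+\|\zeta\|_{\sigma+\nu}+\||z|^{1/2}\tilde F\|_{\sigma-1/2}. \tag{4.2}$$
It follows that
$$\|W\|_\sigma\lesssim1+\|u|_\Sigma\|_{\sigma+1}+\|\zeta\|_{\sigma+\nu}+\||z|^{1/2}\tilde F\|_{\sigma-1/2}. \tag{4.3}$$
Indeed, $W$ is bounded because the state is regular, so $\|W\|_{\sigma'}<\infty$ for $\sigma'<\sigma_*$. Iterating (4.1) and (4.2) shows that $\|W\|_\sigma$ is finite when the right side of (4.3) is. We then absorb $\|W\|_{\sigma-1/4}$, using (2.4) and the crude bound.

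*The velocity.* By Lemma 2.1(c), $\|\tilde G_i\|_{s+1/2}\lesssim M$. So (4.3) gives $\|W\|_{s-1}\lesssim M$. Then (4.2) with $\sigma=s-\frac34$ bounds $\mathcal N_{s-3/4}(\mathcal R_j)$.

Next estimate $I_j$ using the weight $b$ and $(\alpha,\beta)=(\frac12,0)$. Since $|\mathsf c|_{1/2,b}+|W|_{0,b}\lesssim1$, we get $\mathcal N_{s-1/2}(b^{-1}I_j)\lesssim M$.

*The pressure.* By (3.1), $|z|^{1/2}(\tilde F-\tilde G_2)$ is a smooth function of $\zeta$ and of the bounded functions $|z|^{1/4}W$ associated with the velocity. Lemma 2.1(c) gives $\||z|^{1/2}\tilde F\|_{s-1}\lesssim M$. Hence (4.3) bounds $N[P]=-(1+|\zeta|^2)a$ in $E^{s-1/2}$. Apply Lemma 2.1(c) once more. ∎

Choose radial dyadic cutoffs $\varphi'_j$ and $\tilde\varphi_j$ as follows. The first equals $1$ on $\operatorname{supp}\varphi_j$ and is supported in $\frac25\le2^{-j}|\xi|\le\frac52$. The second equals $1$ on $\frac13\le2^{-j}|\xi|\le3$ and is supported in $\frac14\le2^{-j}|\xi|\le4$. For $j\ge1$ define
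$$Y_j=\Lambda_j^{1/2}V+\zeta\,\Lambda_j^{1/2}B,\qquad Z_j=\sqrt a\,\Delta_j\zeta,\qquad U_j=\varphi_j'(D)(Y_j+iZ_j).$$
The vectors $Y_j$ and $Z_j$ are real, and $\mathcal N_{s-1/2}(U_j)\lesssim M$.

**Proposition 4.2.** *For a regular state with $a\ge c$,*
$$|\Delta_j(V,B)|+2^{-j/2}|\Delta_j\zeta|\lesssim\kappa_j*\big(2^{-j/2}|U_j|+e_j\big),\qquad\text{where }\mathcal N_{s+1/4}(e_j)\lesssim M. \tag{4.4}$$
*Moreover*
$$M\lesssim1+\mathcal N_{s-1/2}(U_j),\qquad M\lesssim1+\|\eta\|_{s+1/2}+\mathcal N_s(\Delta_j\nabla\psi-B\Delta_j\zeta). \tag{4.5}$$

*Proof.* Write $f_j\equiv f'_j$ if $\mathcal N_{s+1/4}(f_j-f_j')\lesssim M$. We use Lemma 2.1(b) with weight $1$ and $\alpha=\frac14$. Put $\Theta_j=\Delta_jV+\zeta\Delta_jB$ and $\mathsf e=i\zeta\cdot\xi-\ell$. Then
$$\operatorname{Op}(i\xi\tilde\varphi_j/\mathsf e)\cdot\Theta_j\equiv\operatorname{Op}(i\xi\varphi_j/\mathsf e)\cdot V+\operatorname{Op}(i\zeta\cdot\xi\,\varphi_j/\mathsf e)B.$$
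By Proposition 4.1 and the identity $N[v_y]=-\operatorname{div}V$,
$$0\equiv\operatorname{Op}(\tilde\varphi_j/\mathsf e)\mathcal R_j[v_y]\equiv-\operatorname{Op}(i\xi\varphi_j/\mathsf e)\cdot V-\operatorname{Op}(\ell\varphi_j/\mathsf e)B .$$
Adding these gives $\Delta_jB\equiv\operatorname{Op}(i\xi\tilde\varphi_j/\mathsf e)\cdot\Theta_j$. We recover $\Delta_jV$ as $\Theta_j-\zeta\Delta_jB$. Also
$$\Theta_j\equiv\operatorname{Op}(\ell^{-1/2}\tilde\varphi_j)\operatorname{Re}U_j,\qquad2^{-j/2}\Delta_j\zeta\equiv2^{-j/2}a^{-1/2}\operatorname{Im}U_j .$$
Applying $\tilde\varphi_j(D)$, which fixes each block $\Delta_j$, gives (4.4).

For the second part, apply Lemma 2.1(a) to $B\zeta$ with weight $1$ and exponents $(\frac34,\frac14)$. For any $\mathsf P_j$ of order $0$, and any state with $M<\infty$, this gives
$$\mathsf P_j\nabla\psi-B\,\mathsf P_j\zeta\equiv\mathsf P_jV+\zeta\,\mathsf P_jB. \tag{4.6}$$
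In particular $\Theta_j\equiv\Delta_j\nabla\psi-B\Delta_j\zeta$. In both inequalities (4.5), the errors with $j>J$ contribute at most $C2^{-J/4}M$, which is absorbed for large $J$. The blocks with $j\le J$ are bounded in terms of $A$. ∎

## 5. The energy estimate

Put $\Gamma_j=\operatorname{Op}(\sqrt{a\ell}\,\tilde\varphi_j)$.

**Proposition 5.1.** *For a regular controlled solution, $(L-i\Gamma_j)U_j=F_j$ with $\mathcal N_{s-1/2}(b^{-1}F_j)\lesssim M$.*

*Proof.* By Proposition 4.1 in $H^{s_1}_{ul}$ and (3.3), $a$ is Lipschitz, so the computations below are legitimate. Write $f_j\simeq f_j'$ if $\mathcal N_{s-1/2}(b^{-1}(f_j-f_j'))\lesssim M$. We use Lemma 2.1 with the weight $b$, recalling that
$$|(V,B)|_{1,b}+|(\zeta,a)|_{1/2,b}\lesssim1.$$

For $u=V$ or $u=B$,
$$L\Lambda_j^{1/2}u-\Lambda_j^{1/2}Lu=\operatorname{Op}\big(L(\ell^{1/2})\varphi_j\big)u-[\Lambda_j^{1/2},V]\cdot\nabla u\simeq0,$$
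by (3.3) and Lemma 2.1(a) with exponents $(1,0)$. With exponents $(\frac12,\frac12)$,
$$\Lambda_j^{1/2}(a\zeta)\simeq a\Lambda_j^{1/2}\zeta+\zeta\Lambda_j^{1/2}a .$$
The terms $\zeta\Lambda_j^{1/2}a$ coming from $LV$ and $LB$ cancel. Lemma 2.1(b) with $\alpha=\frac12$ then gives
$$LY_j\simeq-a\Lambda_j^{1/2}\zeta\simeq-\Gamma_jZ_j .$$

Next apply Lemma 2.1(a) to $2^{-j}\partial_i\Delta_j(V_i\zeta)$ with exponents $(1,\frac12)$:
$$\Delta_j\partial_i(V_i\zeta)\simeq V\cdot\nabla\Delta_j\zeta+\zeta\,\Delta_j\operatorname{div}V.$$
By (3.4) and Proposition 4.1,
$$L\Delta_j\zeta\simeq\Delta_jN[v_x]+\zeta\Delta_jN[v_y]\simeq\Lambda_j^1V+\zeta\Lambda_j^1B .$$
Using $|La|\lesssim b$ and Lemma 2.1(b), we obtain $LZ_j\simeq\Gamma_jY_j$.

It remains to apply $\varphi'_j(D)$. Its commutators with $V\cdot\nabla$ and with $\Gamma_j$, applied to $f$, are $O(b\,\kappa_j*|f|)$. For the first, integrate by parts in the kernel. For the second, use Lemma 2.1(b). ∎

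**Proposition 5.2.** *There is $\varepsilon_0\in(0,1]$, depending only on $A,h,c$ and the fixed parameters, with the following property. If a regular controlled solution has $T\le1$ and $T^{1/2}\mathcal B\le\varepsilon_0$, then $\sup_{[0,T]}M\lesssim M(0)$.*

*Proof.* Fix $t_1\le T$ and $x_0$. Let $\dot\Phi=V(t,\Phi)$ with $\Phi(t_1)=x_0$, and put
$$w_j=\langle2^{\theta j}(x-\Phi(t))\rangle^{-2d-2}.$$
Since $V$ is bounded, $b(t,x)\lesssim b(t,x_0)\langle x-\Phi\rangle^{d+1}$. By (2.5),
$$|Lw_j|=|(V(x)-V(\Phi))\cdot\nabla w_j|\lesssim b(t,x_0)\langle x-\Phi\rangle^{d+1}w_j .$$

The kernel $K_j(x,\cdot)$ of $\Gamma_j$ is real and even. Therefore
$$2\operatorname{Re}\int w_j\bar U_j\cdot i\Gamma_jU_j=i\iint\big[w_j(x)K_j(x,x-x')-w_j(x')K_j(x',x-x')\big]\bar U_j(x)\cdot U_j(x')\,dx\,dx'.$$
The bracket is bounded by
$$C\,w_j(x)\,2^{j/2}\big(2^{-j/2}b(x)+2^{(\theta-1)j}\big)\kappa_j(x-x')\lesssim w_j(x)\,b(x)\,\kappa_j(x-x').$$
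The last inequality uses $\theta\le\frac12$; this is what determines the radius in the definition of $X^s$. Altogether,
$$\frac d{dt}\int w_j|U_j|^2\lesssim b(t,x_0)\int\langle2^{\theta j}(x-\Phi)\rangle^{-d-1}\big(|U_j|+\kappa_j*|U_j|+b^{-1}|F_j|\big)^2dx .$$

Integrate in time, multiply by $2^{j(2s-1)}$, take the $\ell^{q/2}$ norm and use (2.2). Then take the supremum over $x_0$ and use (4.5). This gives
$$M(t_1)^2\lesssim M(0)^2+T^{1/2}\mathcal B\,\sup_{[0,T]}M^2 ,$$
and the last term is absorbed when $\varepsilon_0$ is small. ∎

## 6. A uniformly local Strichartz estimate

This section concerns case (B) only. Choose $p>\max(2,\frac4d)$ and $\varepsilon\in(0,\frac14]$ with
$$1+\varepsilon<s-\frac d2+\frac1{4p}.$$
This is possible by the definition of $\mu_d$.

**Proposition 6.1.** *If a regular controlled solution has $T\le1$ and $T^{1/2}\mathcal B\le1$, then $\mathcal B\lesssim\sup_{[0,T]}M$.*

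*Proof.* Fix $x_*$ and $j\ge1$. Put
$$\lambda=2^j,\qquad r=\lambda^{-3/4},\qquad b_*(t)=b(t,x_*),\qquad m=\lambda^{1/2-s}\sup M.$$
The function $f=\kappa_j*|U_j|+b^{-1}|F_j|$ satisfies $\|f(t)\|_{L^2_{ul}}\lesssim m$.

Split $[0,T]$ into $O(\lambda^{1/4})$ intervals with $\int_Ib_*\le\lambda^{-1/4}$, and fix one of them, $I=[t_0,t_1]$. Let $\Phi(t,z)$ be the flow of $V$ with $\Phi(t_0,z)=z$, for $z\in\mathbb B_*=\mathbb B(x_*,2+\|V\|_\infty)$. Along these trajectories $b\approx b_*$. Hence $\nabla_z\Phi$ and its inverse are bounded.

Take a Schwartz function $\vartheta$ with $\vartheta(0)=1$ and spectrum in $|\xi|\le\frac1{20}$. Define
$$u_z(t,x)=\vartheta(x/r)\,U_j(t,x+\Phi(t,z)),\qquad\gamma_z(\xi)=\sqrt{a\ell}\,(t_0,z,\xi).$$
The spectrum of $u_z$ lies where $\tilde\varphi_j=1$. We claim that $G_z=(\partial_t-i\gamma_z(D))u_z$ satisfies
$$|G_z(t,x)|\lesssim\lambda^{1/4}\,b_*(t)\,\langle x/r\rangle^{-d-1}f(t,x+\Phi(t,z)). \tag{6.1}$$
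There are four contributions. We give the factor that multiplies $f$ in each; polynomial growth in $x/r$ is absorbed by the decay of $\vartheta$.

- The source $F_j$ gives $b_*$.
- The transport error $(V(x+\Phi)-V(\Phi))\cdot\nabla U_j$ gives $b_*r\lambda=b_*\lambda^{1/4}$.
- Replacing $(a,\zeta)(t,x+\Phi)$ by $(a,\zeta)(t_0,z)$ in the symbol of $\Gamma_j$ gives $\lambda^{1/2}\big(b_*r^{1/2}+\int_Ib_*\big)\lesssim b_*\lambda^{1/4}$, by Lemma 3.1(ii) and (3.3).
- Commuting $\vartheta(x/r)$ with $(\gamma_z\tilde\varphi_j)(D)$ gives $\lambda^{1/2}(\lambda r)^{-1}=\lambda^{1/4}$.

By (6.1), the Jacobian bound and Minkowski's inequality,
$$\Big\|\,\|u_z(t_0)\|_{L^2}+\|G_z\|_{L^1(I;L^2)}\Big\|_{L^2(\mathbb B_*,\,r^{-d}dz)}\lesssim m. \tag{6.2}$$

We have $\gamma_z(\xi)=|\mathsf A_z\xi|^{1/2}$, with $\mathsf A_z$ in a compact set of invertible matrices. Its Hessian is nondegenerate. By stationary phase, the kernel of $e^{it\gamma_z(D)}\tilde\varphi_j(D)^2$ is $O\big(\lambda^d(1+\lambda^{1/2}|t|)^{-d/2}\big)$. This bound has $L^{p/2}_t$ norm $O(\lambda^{d-1/p})$. The $TT^*$ argument and Duhamel's formula give
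$$\|u_z\|_{L^p(I;L^\infty)}\lesssim\lambda^{\frac d2-\frac1{2p}}\big(\|u_z(t_0)\|_{L^2}+\|G_z\|_{L^1(I;L^2)}\big). \tag{6.3}$$

Let $x\in\mathbb B(x_*,1)$ and $t\in I$. The set of $z\in\mathbb B_*$ with $|x-\Phi(t,z)|\le c_0r$ has measure $\gtrsim r^d$. For those $z$ we have $|U_j(t,x)|\le2\|u_z(t)\|_\infty$. Hence
$$\|U_j(t)\|_{L^\infty(\mathbb B(x_*,1))}\lesssim\big\|\,\|u_z(t)\|_\infty\big\|_{L^2(\mathbb B_*,\,r^{-d}dz)} .$$
Use Minkowski's inequality ($p\ge2$), (6.2) and (6.3), and sum the $p$-th powers over the intervals. We obtain
$$\sup_{x_*}\|U_j\|_{L^p(0,T;L^\infty(\mathbb B(x_*,1)))}\lesssim\lambda^{\frac d2-\frac1{4p}}\,m .$$

Convolution with $\kappa_j$ is bounded in this translation invariant norm. By (4.4), and (2.3) for $e_j$, the norm of $|\Delta_j(V,B)|+2^{-j/2}|\Delta_j\zeta|$ is $O\big(2^{j(\frac d2-\frac1{4p}-s)}\sup M\big)$. Multiplying by $2^{j(1+\varepsilon)}$ and summing gives $\sup_k\|b_k\|_{L^p(0,T)}\lesssim\sup M$. ∎

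## 7. Uniqueness and stability

Consider two controlled solutions, not necessarily regular. In this section $b$ is the sum of their weights. Put
$$\underline\eta=\min(\eta_1,\eta_2),\qquad\Omega=\Omega_1\cap\Omega_2,\qquad u=v_1-v_2,\qquad w=e^{-\varepsilon_1\langle x-x_0\rangle},$$
$$H_i=\int_0^{\eta_i-\underline\eta}P_i(t,x,\eta_i-r)\,dr,\qquad e=\frac12\int_{\eta_*}^{\underline\eta}|u|^2dy+H_1+H_2,\qquad\mathcal D(t,x_0)=\int we\,dx .$$
Here $\varepsilon_1>0$ is small and is fixed below.

By Lemma 3.1(i), there is $r_1\le\frac h4$ such that $-\partial_yP_i\ge\frac c2$ when $\delta_i\le r_1$. Put $\varkappa=cr_1/4$. Choose $r_0\le r_1/4$ so that $P_i<\varkappa$ when $\delta_i\le2r_0$. If $|\eta_1-\eta_2|\le r_0$, then $H_1+H_2\approx|\eta_1-\eta_2|^2$.

**Proposition 7.1.** *If $\|\eta_1-\eta_2\|_\infty\le r_0$ on $[0,T]$, then*
$$\sup_{x_0}\mathcal D(t,x_0)\le C\sup_{x_0}\mathcal D(0,x_0),$$
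*where $C$ also depends on $\mathcal B$ and $T$. If $b$ is bounded, then $\mathcal D(t,x_0)\le C\mathcal D(0,x_0)$ for each $x_0$, with $C$ depending on $\sup b$.*

*Proof.* Let $\chi$ be the cutoff of the first solution. Put $\bar{\mathbf v}=\frac12\chi(v_1+v_2)$ and $\varpi=Q_1-Q_2-\bar{\mathbf v}\cdot u$. Then $\varpi\in H^1_{ul}(\Omega)$, and $\varpi=P_1-P_2$ near the top.

*Step 1: the energy identity.* Since $u$ is a gradient, Lemma 3.2 gives
$$(\partial_t+\bar{\mathbf v}\cdot\nabla)\tfrac12|u|^2=-u\cdot\nabla\varpi+O(b|u|^2).$$
Let $n=(-\nabla\underline\eta,1)$. Multiply by $w$ and integrate, using the weak Neumann condition for $\phi_1-\phi_2$:
$$\frac d{dt}\frac12\int_\Omega w|u|^2=\int w\Big[\tfrac12|u|^2(\underline\eta_t-\bar{\mathbf v}\cdot n)-\varpi\,u\cdot n\Big]_{y=\underline\eta}dx+\int_\Omega\varpi\,u\cdot\nabla w+O\Big(\int wbe\,dx\Big).$$
Almost everywhere, $\underline\eta_t=v_i\cdot n$ for an index $i$ with $\eta_i=\underline\eta$. So the first boundary term is $O(|u|^3)$. On the top,
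$$|u|^3=\int\partial_y|\chi u|^3\,dy\lesssim b\int|u|^2dy\lesssim be .$$

On $\{\eta_1<\eta_2\}$, the second boundary term is $P_2(x,\eta_1)\,u\cdot n$. With $L_2=\partial_t+V_2\cdot\nabla$, we have on this set
$$L_2(\eta_2-\eta_1)=\big((V_2,B_2)-(V_1,B_1)\big)\cdot n=-u\cdot n+O(b|\eta_1-\eta_2|).$$
Together with (3.2), this gives
$$L_2H_2=-\mathbf 1_{\{\eta_1<\eta_2\}}P_2(x,\eta_1)\,u\cdot n+O(b|\eta_1-\eta_2|^2).$$
Hence $\frac d{dt}\int wH_2$ cancels that boundary term, up to $O(\int wbe)$. The set $\{\eta_2<\eta_1\}$ is symmetric, and $\varpi=0$ on the top where $\eta_1=\eta_2$. Therefore
$$\partial_t\mathcal D\lesssim\int wbe\,dx+\mathcal D^{1/2}\Big(\int_\Omega w\varpi^2\Big)^{1/2}. \tag{7.1}$$

*Step 2: the pressure difference.* We claim that
$$\int_\Omega w\varpi^2\lesssim\int wb^2e\,dx. \tag{7.2}$$
Since $u$ is harmonic, $\varpi$ is a weak solution of
$$\Delta\varpi=-2\partial_k(\partial_k\bar{\mathbf v}\cdot u)+\Delta\bar{\mathbf v}\cdot u=:\operatorname{div}G+G_0,\qquad|G|+|G_0|\lesssim b|u| .$$
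On the top, $|\varpi|\lesssim|\eta_1-\eta_2|$.

Put $\rho_i=\varkappa^2-(\varkappa-P_i)_+^2$ for $\delta_i\le r_1$, and $\rho_i=\varkappa^2$ below. Let $S=\{\underline\eta-r_0<y<\underline\eta\}$. Since $\Delta P_i\le0$, we have $\Delta\rho_i\le-\frac{c^2}2\mathbf 1_S$ in $\Omega$.

The minimum $\rho=\min(\rho_1,\rho_2)$ satisfies the same inequality. It is Lipschitz, constant near the bottom, and comparable to $\underline\eta-y$. Test the inequality with $w\varpi^2\min(1,(\underline\eta-y)/\tau)$ and let $\tau\to0$:
$$\int_\Omega\nabla\rho\cdot\nabla(w\varpi^2)\ge\frac{c^2}2\int_Sw\varpi^2-C\int w\,\varpi^2|_{y=\underline\eta}\,dx .$$
Now test the equation for $\varpi$ with $w\rho\varpi$:
$$\int_\Omega w\rho|\nabla\varpi|^2+\frac12\int_\Omega\nabla\rho\cdot\nabla(w\varpi^2)\le C\int_\Omega w\,(\varepsilon_1|\varpi|+b|u|)\,(|\varpi|+\rho|\nabla\varpi|).$$
Finally, integration along vertical lines gives
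$$\int_\Omega w\varpi^2\lesssim\int_Sw\varpi^2+\int_\Omega w\rho|\partial_y\varpi|^2 .$$
For $\varepsilon_1$ small, these three inequalities imply (7.2).

*Step 3: conclusion.* By (7.1) and (7.2), $\partial_t\mathcal D\lesssim\mathcal D^{1/2}\big(\int wb^2e\big)^{1/2}$. If $b$ is bounded, apply Gronwall's lemma. In general, since $b$ is a weight,
$$\partial_t\mathcal D(t,x_0)\lesssim b(t,x_0)\sup_{x}\mathcal D(t,x).$$
Integrate over an interval of length $\tau$ with $\tau^{1/2}\mathcal B$ small, take the supremum over $x_0$, absorb, and iterate. ∎

**Consequence.** The surfaces are Lipschitz, so $\|\eta_1-\eta_2\|_\infty^{d+2}\lesssim\sup_{x_0}\mathcal D$. By Lemma 3.1(iii), $\sup_{x_0}\mathcal D(0,x_0)$ is small when the data $(\eta,\psi)$ are uniformly close. For such data the hypothesis of Proposition 7.1 therefore persists by continuity.

Smallness of $\sup\mathcal D$ and the Hölder bounds make the differences of $\eta,\zeta,V,B$ uniformly small. By (1.1), the same holds for $\psi$. Thus **controlled solutions are unique, and under uniform bounds they depend uniformly continuously on the data in $L^\infty$.**

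## 8. Proof of Theorem 1

**Step 1: smoothing the data.** Since $(V,B)$ is determined by $(\eta,\psi)$, the four components cannot be mollified independently. With $\tau=2^{-n}$, put
$$\eta^n=S_n\eta_0-\tau,\qquad\psi^n=S_n(\psi_0-\tau B_0).$$
These functions lie in $C_b^\infty$, so they define regular states. They are bounded in $C^{5/4}$ and converge uniformly to the data. Since $|S_n\eta_0-\eta_0|\lesssim\tau^{5/4}$, we have $\Omega^n\subset\Omega_0$ for large $n$.

Fix $x_0$, and let $l$ be the affine Taylor polynomial of $\phi_0$ at $(x_0,\eta_0(x_0))$. Since $S_n$ preserves affine functions,
$$\psi^n-l(\cdot,\eta^n)=S_n\big[\psi_0-l(\cdot,\eta_0)-\tau(B_0-B_0(x_0))\big].$$
By Lemma 3.1(i), the bracket is $O((\tau+|x-x_0|)^{7/4})$. So the $k$-th derivatives of the left side are $O(\tau^{7/4-k})$ for $|x-x_0|\lesssim\tau$.

Since $x_0$ is arbitrary, $|\phi^n-\phi_0|\lesssim\tau^{7/4}$ on $\Sigma^n$, and hence in $\Omega^n$ by (E2). Apply (E3) with $\gamma=\frac34$ to $\phi^n-l$ on a ball of radius $C\tau$, rescaled to unit size. The rescaled surface is uniformly smooth. We obtain
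$$\|(V^n-V_0,B^n-B_0)\|_\infty\lesssim\tau^{3/4},$$
together with a uniform $C^{3/4}$ bound at distances below $\tau$. Hence the quantities $A^n$ are bounded by some $A_0$. By Lemma 3.1(iii), $a^n\to a_0$ uniformly. For large $n$ the depth is at least $\frac32h$ and $a^n\ge\frac32c$.

Put $\mathsf P_j=S_n\Delta_j$, which vanishes for $j>n+1$. Then
$$\Delta_j\nabla\psi^n-B^n\Delta_j\zeta^n=(\mathsf P_j\nabla\psi_0-B_0\mathsf P_j\zeta_0)-\tau\nabla\mathsf P_jB_0+(B_0-B^n)\mathsf P_j\zeta_0 .$$
Each term is uniformly bounded in $\mathcal N_s$, the first by (4.6). By (4.5), $M^n$ is uniformly bounded.

**Step 2: a uniform lifespan.** Fix $s_1>\max(s,d+10)$. In case (A), choose $\varepsilon$ with $1+\varepsilon<s-\frac d2$. In case (B), choose it as in §6. Theorem 0 gives a regular solution with data $(\eta^n,\psi^n)$ on a maximal interval $[0,T^*)$. Suppose that on $[0,T']$, with $T'\le1$,
$$A\le A_0+1,\qquad\eta-\eta_*\ge h,\qquad a\ge c,\qquad T'^{1/2}\mathcal B\le\varepsilon_0. \tag{8.1}$$
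Proposition 5.2 gives $M\le C$. Then $\mathcal B\le C$, by (1.2) in case (A) and by Proposition 6.1 in case (B). Also $\|\psi\|_{s+1/2}\le C$, by Lemma 2.1(c) applied to $\nabla\psi=V+B\zeta$.

In particular, $(\eta,\psi)$ is bounded in $C^{11/8}$ and $(V,B)$ in $C^{7/8}$. In addition, $\eta,\psi,V,B,a$ differ from their initial values by $O(t^{1/25})$ in $L^\infty$. By interpolation, all the inequalities in (8.1) are strict if $T'\le T$, where $T>0$ depends only on the quantities listed in the theorem. By continuity they hold up to $\min(T,T^*)$.

Suppose that $T^*\le T$. Apply Proposition 5.2 in the space $H^{s_1}_{ul}$ on finitely many consecutive short intervals. This bounds $\mathbf u$ in $\mathbf H^{s_1}_{ul}$ up to $T^*$. The limit at $T^*$ then satisfies the hypotheses of Theorem 0, which contradicts maximality. Hence $T^*>T$.

**Step 3: the limit.** By §7, the solutions $\mathbf u^n$ converge uniformly on $[0,T]\times\mathbb R^d$. By Lemma 3.1(iii), the limits of $V^n,B^n,a^n$ are the quantities associated with the limit of $(\eta^n,\psi^n)$. The limit solves (1.1). It inherits the $\mathbf E^s$ bound and (1.3) by Fatou's lemma.

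Uniqueness was proved in §7. Continuity in time and in the data holds in $L^\infty$, and hence in $\mathbf E^{s'}$ by (2.4). ∎

## 9. Proof of Theorem 3

Consider data with $\psi_0=0$ and $\|\eta_0\|_{C_*^{\sigma+1/2}}\lesssim\varepsilon_2$, where $\varepsilon_2$ is small. By Lemma 3.1(iii), $a_0$ is close to $g$. Corollary 2 gives solutions on a common interval $[0,T]$, $T\le1$, with $b$ uniformly bounded. Comparison with the fluid at rest (§7) gives $\|\eta\|_\infty\le r_0/2$. So Proposition 7.1 applies to any two of these solutions.

**Step 1: periodic waves that focus.** Let $\omega(\xi)=\sqrt{g|\xi|\tanh|\xi|}$, and let $\lambda=2^j$ be large. Stationary phase and Poisson summation give, for $k=1,2$ and $0<|t|\le2$,
$$\Big\|\sum_{\xi\in\mathbb Z^d}\varphi_j(\xi)^ke^{i(x\cdot\xi+t\omega(\xi))}\Big\|_\infty\lesssim|t|^{-d/2}\lambda^{3d/4}. \tag{9.1}$$
Indeed, the corresponding integral over $\mathbb R^d$ obeys this bound, and it is $O((\lambda|x|)^{-n})$ for $|x|\ge1$ and every $n$.

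For $t_0\in(0,T]$, take $\psi_0=0$ and
$$\eta_0=\alpha\sum_{\xi\in\mathbb Z^d}\varphi_j(\xi)\cos(t_0\omega(\xi))\,e^{ix\cdot\xi},\qquad\alpha=\varepsilon_2\,t_0^{d/2}\lambda^{-\sigma-\frac12-\frac{3d}4}.$$
By (9.1), $\|\eta_0\|_{C_*^{\sigma+1/2}}\lesssim\varepsilon_2$. The solution is periodic by uniqueness, and it solves Euler's equations by Lemma 3.2. In this step, all integrals are over one period.

The energy $\mathsf E=\int_\Omega|v|^2+g\int\eta^2$ is conserved, so $\mathsf E\lesssim\alpha^2\lambda^d$. Use Bernstein's inequality for $S_j\eta$ and the $C^{3/2}$ bound for $\eta-S_j\eta$. This gives $\|\eta\|_\infty\lesssim\lambda^{-3/2}$.

For $\xi\in\mathbb Z^d\cap\operatorname{supp}\varphi_j$, put
$$\vartheta=e^{-ix\cdot\xi}\,\frac{\cosh(|\xi|(y+1))}{\cosh|\xi|},\qquad m(t)=\int_{\Omega(t)}\vartheta .$$
The function $\vartheta$ is harmonic, $\partial_y\vartheta=0$ on the bottom, and $P=0$ on $\Sigma$. Hence $\int_\Omega\nabla P\cdot\nabla\vartheta=0$, and Euler's equations give
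$$m'=\int_\Omega v\cdot\nabla\vartheta,\qquad m''=\int_\Omega\nabla^2\vartheta(v,v)-g\int_\Omega\partial_y\vartheta .$$
Let $\hat\eta$ denote the Fourier coefficients. Taylor expansion at $y=0$ gives
$$m=(2\pi)^d\hat\eta(t,\xi)+O(\lambda\mathsf E),\qquad g\int_\Omega\partial_y\vartheta=(2\pi)^d\omega^2\hat\eta(t,\xi)+O(\lambda^2\mathsf E).$$
Thus $m''+\omega^2m=O(\lambda^2\mathsf E)$, with $m'(0)=0$. Consequently
$$\hat\eta(t,\xi)=\alpha\,\varphi_j(\xi)\cos(t_0\omega)\cos(t\omega)+O(\lambda^{3/2}\mathsf E).$$
The error is $O(\alpha\lambda^{1+d/4-\sigma})$, which is $o(\alpha)$ because $\sigma>1+\frac d4$.

Suppose that $|t-t_0|\le\lambda^{-1}$ and that $t_0\lambda^{1/2}$ is large. Using $2\cos^2\beta=1+\cos2\beta$ and (9.1), we obtain
$$\Delta_j\eta(t,0)=\alpha\sum_\xi\varphi_j^2\cos^2(t_0\omega)+o(\alpha\lambda^d)\gtrsim\alpha\lambda^d=\varepsilon_2\,t_0^{d/2}\,\lambda^{-(\sigma+\frac12-\frac d4)}. \tag{9.2}$$

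**Step 2: gluing.** Enumerate the pairs $(j,t_0)$ with $j$ large and $t_0\in2^{-j}\mathbb N\cap(0,T]$. Let $\eta^{(n)}$ be the corresponding periodic solutions. Take $\psi_0=0$ and
$$\eta_0=\sum_n\varphi_0\Big(\frac{x-x_n}{R_n}\Big)\,\eta^{(n)}(0,x).$$
Here $R_n\ge1$, and the points $x_n\in2\pi\mathbb Z^d$ are chosen so that the supports are at mutual distance at least $1$. Then $\|\eta_0\|_{C_*^{\sigma+1/2}}\lesssim\varepsilon_2$.

Compare the resulting solution $\eta$ with $\eta^{(n)}$. Both have zero initial velocity, and their initial surfaces agree on $\mathbb B(x_n,R_n)$. So $\mathcal D(0,x_n)\to0$ as $R_n\to\infty$, uniformly in the other choices. By the second part of Proposition 7.1, the same holds for $\sup_t\mathcal D(t,x_n)$. Since $\eta-\eta^{(n)}$ is bounded, it also holds for $\sup_t|\Delta_j(\eta-\eta^{(n)})(t,x_n)|$.

Choose $R_n$ so that this last quantity is at most $\alpha\lambda^{d-1}$, with $\alpha$ and $\lambda$ those of the $n$-th pair. Fix $t\in(0,T]$. For each large $j$ there is a pair $(j,t_0)$ with $|t-t_0|\le2^{-j}$. By (9.2),
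$$\liminf_{j\to\infty}\,2^{j(\sigma+\frac12-\frac d4)}\|\Delta_j\eta(t)\|_\infty\gtrsim\varepsilon_2\,t^{d/2}>0 .$$
This proves the theorem. ∎
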